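\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\Arg}{\mathop{\rm Arg}}
\begin{document}
\title{An exact count of scalar-meson nonets\\
in the Resonance-Spectrum Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the $S$-wave poles of the Resonance-Spectrum Expansion exactly.
For a common two-meson threshold, any confinement spectrum above it and any
coupling strength, each strip of width $\pi/a$ in the momentum plane holds one
pole per bare level plus $r$ continuum poles. Here $a$ is the decay radius and
$r$ the rank of the couplings. For the light scalars this makes one extra nonet
per strip. We give a condition under which the lowest poles are continuum poles
at every coupling, and we bound their masses. For unequal thresholds we locate
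all high-mass poles on the sheet next to the physical region.
\end{abstract}

\section{Introduction}

A quark-antiquark state that can decay into two mesons appears as a pole in
their scattering amplitude. That amplitude may have more poles than there are
bare states, which offers an explanation of the light scalar mesons
\cite{ZPC,Torn,BP}. Working in the Resonance-Spectrum Expansion (RSE),
van Beveren and Rupp \cite{BR} sorted the poles by their fate when the
coupling $\lambda$ is switched off. {\it Confinement} poles return to the
bare levels, and {\it continuum} poles recede to $-i\infty$. From numerical
results and flavor independence they argued for an infinite family of scalar
nonets, made of two distinguishable subsets.

Later studies speak of several dynamical poles in the RSE \cite{Regge}, or
find one companion for each seed in related models \cite{WSG,ZX}. Finite
towers were followed numerically to strong coupling in Ref.~\cite{HHN}, and
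numerical trajectories are still used to classify poles \cite{Hu}. Analytic
results exist for a delta shell without bare states \cite{EF,AS}, and
logarithmic strings of poles are classical for potentials of finite range
\cite{RZ}. We know of no earlier result that gives the number of continuum
poles at finite coupling in the presence of a confinement spectrum, or that
says when the two subsets stay apart. Both questions are answered here.

Consider $N$ two-meson channels in an $S$-wave. In a channel with masses
$0<M_1\le M_2$ and momentum $k$ we put
\begin{equation}
E=\varepsilon_1+\varepsilon_2\,,\quad
\varepsilon_i=\sqrt{k^2+M_i^2}\,,\quad
v=\frac{dE}{dk}=\frac{k}{\varepsilon_1}+\frac{k}{\varepsilon_2}\,,\quad
\mu=\frac{k}{v}\,.
\end{equation}
The RSE loop function for decay radius $a$ is
\begin{equation}
L=2ia\mu k\,j_0(ka)\,h_0^{(1)}(ka)=\frac{e^{2ika}-1}{iav}\,.
\label{loop}
\end{equation}
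The bare level $E_n$ couples to the channels through a real vector
$g_n\ne0$. With $L$ now the diagonal matrix of the loops $L_c$, all amplitudes
have the denominator \cite{BBKR,Ds}
\begin{equation}
D=\det\left[1+\lambda^2LR\right],\qquad
R(E)=\sum_n\frac{g_ng_n^{T}}{E-E_n}\,.
\label{D}
\end{equation}
For one channel $S=D(-k)/D(k)$, which is the form used in Ref.~\cite{BR}.
We omit the optional subthreshold damping of Ref.~\cite{BBKR}. By a pole we
mean a zero of $D$, counted with its multiplicity.

We assume that $0<E_n\to\infty$ and $\sum|g_n|^2/E_n<\infty$. Vectors $g_n$
of coinciding levels are taken linearly independent, since otherwise a
combination of these levels decouples. The span $V$ of all the $g_n$ has
dimension $r$. In the usual RSE, each flavor tower has
\begin{equation}
E_n=m_q+m_{\bar q}+\omega\left(2n+\tfrac52\right),\qquad
g_n=2^{-n}\sqrt{n+1}\;C\,,
\label{HO}
\end{equation}
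with a fixed vector $C$.

Our tool is the familiar sign argument for resolvents. Let $\nu_j$ be the
eigenvalues of $\lambda^2LR$, and call a point {\it safe} if no $\nu_j$ is real
and negative. On a safe arc $D$ does not vanish, and
\begin{equation}
\varphi=\sum_j\Arg(1+\nu_j)
\end{equation}
is a continuous branch of $\arg D$, where $\Arg$ is the principal value.
A point is safe for all $\lambda$ if
\begin{equation}
\im E\cdot\im L_c>0\quad\mbox{for every channel }c\,.
\label{safe}
\end{equation}
Indeed, $\lambda^2LRu=-tu$ with $t>0$ and $u\neq0$ implies
$\lambda^2u^\dagger Ru=-t\sum_c|u_c|^2/L_c$. The imaginary part on the left
vanishes or has the sign of $-\im E$. That on the right has the sign of
$\im E$, a contradiction.

\section{Scattering with a single threshold}

In this section all channels have the same masses $M_1,M_2$, so that $L$ is a
number, and all levels lie above $M_1+M_2$. Elastic $K\pi$ scattering is an
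example. We write $z=ka=x+iy$ and cut the $k$-plane along the imaginary axis
for $|k|\ge M_1$. Since $D(-k^*)=D(k)^*$, it is enough to study $x\ge0$.

In the first quadrant $0<\arg\varepsilon_i<\arg k$. Hence the arguments of
$E$, $v$ and $\mu$ all lie between $0$ and $\arg k$. The fourth quadrant follows
by complex conjugation. Thus $\re v>0$, while $\im E$ and $\im v$ have the sign
of $y$. The statements on $\re v$ and $\im E$ also hold on the right lips of
the cuts. At the branch points, $L$ vanishes. Four properties of $D$ follow.

{\it (i) The first quadrant is safe.} There $L=2\mu\int_0^1e^{2izt}dt$. The
integral has imaginary part $\int_0^1e^{-2yt}\sin(2xt)\,dt$, which is positive
because the weight decreases. So $0<\arg L<3\pi/2$. On the other hand
$|e^{2iz}|<1$, so Eq.~(\ref{loop}) gives $-\pi/2<\arg L<\pi$ modulo $2\pi$.
Together these give $\im L>0$, and Eq.~(\ref{safe}) applies.

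{\it (ii) The lines $x=m\pi$, $m=1,2,\dots$, and the lips of the cuts are
safe.} On them
\begin{equation}
\im L=\frac{1-e^{-2y}}{a}\,\re\frac1v\,,
\end{equation}
which has the sign of $y$, so Eq.~(\ref{safe}) applies again. At the branch
points and at $z=m\pi$ we have $LR=0$, unless a level sits exactly at
$z=m\pi$. In that case $LR$ is finite and positive semidefinite, because
$dL/dE=2/v^2$ there. We call the lines $x=m\pi$ {\it walls}. No pole can
cross a wall, whatever the coupling or the spectrum.

{\it (iii) On the positive real axis between the walls, $D$ has no zeros, and
it is singular of order $b$ at a $b$-fold level.} Here $\im L>0$ and $R$ is
real and symmetric, so $D\ne0$. Near a level, write
$R=B/(E-E_n)+R_{\rm reg}$, with $B$ of rank $b$. Then $(E-E_n)^bD$ tends to the
product of the determinant of $\lambda^2LB$ on the range of $B$ and that of
$1+\lambda^2LR_{\rm reg}$ compressed to the kernel of $B$. Neither vanishes,
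for the same reason.

{\it (iv) Far below the real axis, the phase of $D$ is that of $e^{2irz}$, up
to a bounded term.} Let $\rho_1,\dots,\rho_r$ be the eigenvalues of $R$ on $V$,
so that we may take $\nu_j=\lambda^2L\rho_j$. With $u_j$ a unit eigenvector,
\begin{equation}
\rho_j=\sum_n\frac{|g_n^Tu_j|^2}{E-E_n}\,.
\label{rho}
\end{equation}
Put $z=x-iY$, with $x\geq0$ bounded and $Y\to\infty$. Then $v\to2$ and
$E\sim-2iY/a$. Every term in Eq.~(\ref{rho}) has a non-negative imaginary part,
and finitely many $g_n$ span $V$. Hence $\im\rho_j\ge{\rm const}/Y>0$, and
\[
1+\nu_j=\frac{\lambda^2\rho_j\,e^{2iz}}{2ia}\,\bigl(1+o(1)\bigr)\,.
\]
So there are no zeros for large $Y$, and a continuous branch of $\arg D$ is
\begin{equation}
\psi=\sum_{j=1}^r\left[\Arg\rho_j+2x-\frac\pi2\right]+o(1)\,,
\qquad 0<\Arg\rho_j<\pi\,.
\label{psi}
\end{equation}
At $x=m\pi$ each bracket lies within $\pi/2$ of $2\pi m$. Therefore
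\begin{equation}
\psi-\varphi=2\pi mr\quad\mbox{at }z=m\pi-iY\,,\qquad m=0,1,2,\dots
\label{corner}
\end{equation}

Let $b_m$ be the number of bare levels with $m\pi<ka<(m+1)\pi$.

\begin{result}
For every $\lambda>0$ and $m\ge1$, the strip $m\pi<\re ka<(m+1)\pi$ contains
exactly $b_m+r$ poles. The central strip $|\re ka|<\pi$ contains exactly
$2(b_0+r)$, counting mirror poles, bound states and virtual states.
\end{result}

To prove this, go counterclockwise around the part $|y|\le Y$ of the strip.
The top and the two sides are safe, so there $\arg D$ follows $\varphi$.
Along the bottom it follows $\psi$. By Eq.~(\ref{corner}) the total change is
$2\pi r$. By (iii) the contour encloses $b_m$ singularities of $D$, and so it
encloses $b_m+r$ zeros.

For the central strip the contour also runs along both lips of the two cuts,
which are safe. The bottom now has two pieces, mirror images of each other, and
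each contributes $2\pi r$. Every level occurs twice, at opposite momenta. This
completes the proof.

As $\lambda\to0$, the function $D\prod(E-E_n)$, with the product over the
levels of the strip, tends to $\prod(E-E_n)$ uniformly on bounded sets. So
$b_m$ poles return to the levels. The other $r$ must recede, and by (i) they
go to $-i\infty$. {\it Every strip has exactly $r$ continuum poles}, with $r$
pairs in the central one. Their number is thus not tied to the number of seeds.
In one channel a single seed produces infinitely many, and an infinite tower
produces no more.

For the lowest poles we can say more. Define
\begin{equation}
E_*=\sqrt{M_1^2+\frac{\pi^2}{4a^2}}+\sqrt{M_2^2+\frac{\pi^2}{4a^2}}\;.
\end{equation}

\begin{result}
Suppose that all bare levels lie above $E_*$. Then, for every $\lambda>0$, the
region $|\re ka|<\pi/2$ contains exactly $2r$ poles, and none can enter or
leave it. They are continuum poles, and they satisfy $\re E<E_*$.
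\end{result}

For the proof, note that $\partial\re E/\partial y=-\im v/a$. So on each
vertical line with $x>0$, $\re E$ is largest on the real axis. This gives the
mass bound, since poles on the imaginary axis have $E\le M_1+M_2$. On the line
$x=\pi/2$ it also gives
\[
\re\bigl[v(E_n-E)\bigr]=\re v\,(E_n-\re E)+\im v\,\im E>0
\]
for all $n$. Equation~(\ref{rho}) then shows that $\re(\rho_j/v)<0$. As
$L=i(1+e^{-2y})/(av)$ on this line, we find $\im\nu_j<0$. The line is therefore
one more wall.

At its lower end, each bracket in Eq.~(\ref{psi}) lies between $\pi/2$ and
$3\pi/2$. Since $\im\nu_j<0$, the principal value is lower by $2\pi$, and so
$\psi-\varphi=2\pi r$. The contour argument now yields $2r$ zeros. There is no
level in the region to which they could return, which proves Result~2.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
Channel & Tower & $E_*$ & $E_0$ & First wall & $b_0$\\
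\hline
$\pi\pi$ & $n\bar n$ & 1.02 & 1.287 & 1.98 & 2\\
$K\pi$ & $n\bar s$ & 1.21 & 1.389 & 2.09 & 2\\
$\eta\pi$ & $n\bar n$ & 1.25 & 1.287 & 2.12 & 3\\
$K\bar K$ & $s\bar s$ & 1.39 & 1.491 & 2.20 & 2\\
\hline\hline
\end{tabular}
\end{center}
\caption{Energies in GeV for one-channel scattering. We use $a=3.2$~GeV$^{-1}$,
$\omega=0.19$~GeV, quark masses 0.406 and 0.508~GeV \cite{Ds}, and
$\pi$, $K$, $\eta$ masses 0.140, 0.494, 0.548~GeV.}
\end{table}

Table~1 shows that $E_0>E_*$ in all four light channels. In the one-channel
approximation, the poles associated with the $\sigma$, $\kappa$, $a_0(980)$ and
$f_0(980)$ are thus continuum poles for {\it every} coupling strength and
{\it every} choice of the $g_n$. For instance, elastic $K\pi$ scattering has
exactly three pairs of poles in the central strip. One of these stays below
1.21~GeV and never meets the other two.

\section{An endless supply of scalar nonets}

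Take first degenerate pseudoscalar mesons, and treat all nine light towers
(\ref{HO}) together, with arbitrary quark masses. The nine vectors $C$ are
linearly independent. Those with different isospin quantum numbers or
strangeness are orthogonal, and of the two isoscalars only $n\bar n$ couples to
$\pi\pi$. Hence $r=9$, although there are many more channels. By Result~1,
{\it each strip holds exactly one nonet of continuum poles}, in addition to
one confinement pole per bare state.

We now allow arbitrary meson masses, and work in one sector of isospin and
strangeness. Then $r=1$ for $I=\frac12$ and $I=1$, and $r=2$ for $I=0$. We
assume that distinct levels $E_n$ are at least $d>0$ apart, that each is
simple, and that $\sum E_n^2|g_n|^2<\infty$. This holds for Eq.~(\ref{HO})
with the parameters of Table~1.

In the lower half of the $E$-plane, a Riemann sheet is labeled by the set $U$
of channels with $k_c=E/2+O(1/E)$. The other channels have the opposite sign.
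Let $W=\sum g_ng_n^T$, and let $\gamma_1,\dots,\gamma_{r_U}$ be the nonzero
eigenvalues of its $U\times U$ block. We claim that
\begin{equation}
D=\bigl[1+O(1/E)\bigr]\prod_{j=1}^{r_U}
\Bigl[1+w\,\bigl(\gamma_j+O(1/E)\bigr)\Bigr],\qquad
w=\frac{\lambda^2e^{iaE}}{2iaE}\,.
\label{fact}
\end{equation}
This holds for large $|E|$ with $\re E\ge0$ and $\im E$ bounded above, at any
fixed minimal distance from the levels. It is uniform for bounded $\lambda$.

To see this, insert
\[
\frac1{E-E_n}=\frac1E+\frac{E_n}{E^2}+\frac{E_n^2}{E^2(E-E_n)}
\]
in Eq.~(\ref{D}), which gives $R=W/E+O(E^{-2})$. Next write
$L=L_0+e^{iaE}\Theta$, with $L_0$ diagonal and bounded. The diagonal matrix
$\Theta$ equals $(1+O(1/E))/(2ia)$ on $U$ and vanishes elsewhere. Then
\[
D=\det(1+\lambda^2L_0R)\,\det(1+\lambda^2e^{iaE}\Theta R')\,,\qquad
R'=R\,(1+\lambda^2L_0R)^{-1}.
\]
The first determinant is $1+O(1/E)$. The matrix $R'=W/E+O(E^{-2})$ is symmetric
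and annihilates every vector orthogonal to all the $g_n$. So the second
determinant reduces to the $U\times U$ block, and then to the range of that
block of $W$. On this range $2iaE\,\Theta R'=W+O(1/E)$. Its eigenvalues are
$\gamma_j+O(1/E)$, because $W$ is real and symmetric. This proves
Eq.~(\ref{fact}).

\begin{result}
Consider the sheet that adjoins the physical region above all thresholds, where
$U$ contains every channel. For each $\lambda>0$, the poles with $\re E\geq0$
and $|E|$ large enough are exactly the confinement poles
\begin{equation}
P_n=E_n-\lambda^2g_n^TL(E_n)\,g_n+O\bigl(|g_n|^2/E_n\bigr)
\label{Pn}
\end{equation}
and $r$ sequences of continuum poles $Q_{m,j}$, $j=1,\dots,r$, with
\begin{equation}
a\,Q_{m,j}=2\pi m+\frac{3\pi}2-i\ln\frac{4\pi m}{\lambda^2\gamma_j}
+O\!\left(\frac{\ln m}{m}\right).
\label{Qm}
\end{equation}
\end{result}

We first look inside a disc $|E-E_n|\le d/3$. There $L$ and $dL/dE$ are bounded,
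and the other levels contribute $R_n=O(1/E_n)$ to $R$. Up to the factor
$\det(1+\lambda^2LR_n)\ne0$, the function $(E-E_n)D$ equals
\[
E-E_n+\lambda^2g_n^T(1+\lambda^2LR_n)^{-1}L\,g_n\,.
\]
By Rouch\'e's theorem it has exactly one zero in the disc, at a distance
$O(|g_n|^2)$ from $E_n$. Substituting this back gives Eq.~(\ref{Pn}).

Outside the discs, Eq.~(\ref{fact}) shows that a zero requires
$w\gamma_j=-1+O(1/E)$ for some $j$. Since $w'/w=ia-1/E$, the zero lies within
$O(1/E)$ of a solution $\zeta$ of $w\gamma_j=-1$. These solutions obey
\begin{equation}
a\zeta=2\pi(m+1)-i\,{\rm Log}\,\frac{-2ia\zeta}{\lambda^2\gamma_j}\,.
\label{zeta}
\end{equation}
For each large integer $m$ this is a contraction with one fixed point, and one
iteration gives the right-hand side of Eq.~(\ref{Qm}).

Conversely, on a circle $|E-\zeta|=K/|\zeta|$ we have
$|1+w\gamma_j|\ge aK/(2|\zeta|)$. For a large constant $K$ this dominates the
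errors in Eq.~(\ref{fact}), while factors with other eigenvalues stay away from
zero. So the circle encloses as many zeros as the multiplicity of $\gamma_j$.

The discs and circles keep their zeros for all smaller couplings. As
$\lambda\to0$, we have $P_n\to E_n$ and $\im\zeta\to-\infty$. This identifies
the two kinds of poles and completes the proof.

The eigenvalues $\gamma_j$ involve no masses. For $SU(3)$-symmetric couplings
and a common radius, they take one value on the octet and one on the singlet.
So even with physical masses the continuum poles form nonets, whose octet
splittings vanish like $1/m$. Their widths grow like $(2/a)\ln m$, whereas those
of the confinement poles in Eq.~(\ref{HO}) are $O(n4^{-n})$. At high mass the
two subsets are therefore sharply separated.

For pairs of equal mass, as in the isoscalar system
$\pi\pi+K\bar K+\eta\eta$, we can also include the low-lying poles in an exact
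count. Choose $X$ with $|aX-2\pi m|\le\pi/4$, at least
$\frac12\min(d,\pi/2a)$ away from every level. Let $b(X)$ be the number of
levels below $X$. The product $\mathcal D$ of $D$ over all $2^N$ sheets is even
in each $k_c$. As now $\mu=E/4$, it is a meromorphic function of $E$, real on
the real axis. We count the zeros of
$\mathcal D\prod_{E_n<X}(E-E_n)^{2^N}$.

\begin{result}
Let $M_1=M_2$ in each channel, with arbitrary thresholds. For each $\lambda>0$
and all large $m$, the number of poles with $0<\re E<X$ on all sheets together
is exactly
\[
2^N\,b(X)+2m\sum_U r_U\,.
\]
\end{result}

To prove this, follow $\arg D$ on sheet $U$ along the path
$X\to X-iY\to-iY\to0$, with $Y\to\infty$. Put $\delta=aX-2\pi m$.

On the first leg $\arg w=\delta-\pi/2-\arg E$ stays in $[-3\pi/4,\pi/4]$. Each
factor in the product (\ref{fact}) starts near 1, avoids the negative axis, and
ends with phase close to $\delta$. On the second leg $|w|$ is large, and
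$\arg w$ falls to $-2\pi m$. Thus $\arg D$ arrives near $-2\pi mr_U$.

On the third leg $L_c$ equals $E/4$ times a positive number, on every sheet.
This leg is safe by Eq.~(\ref{safe}), and $\varphi=0$ at $E=0$. At $E=-iY$,
$\varphi$ is the value of $\arg D$ reached continuously from $\lambda=0$. That
value is small by Eq.~(\ref{fact}), since $w>0$ there. So the third leg adds
almost nothing.

We now sum over $U$, add the mirror path in the upper half-plane, and orient
the contour counterclockwise. The winding number of $\mathcal D$ is an integer,
so it equals $2m\sum_Ur_U$. The factors $(E-E_n)^{2^N}$ supply the remaining
term of Result~4.

\section{Interchange of confinement and continuum poles}

Near a double pole, two trajectories can exchange their end points \cite{HJM}.
Such an exchange was seen numerically in Ref.~\cite{BR} for the
$D_{s0}^*(2317)$. In a single channel, Result~1 forbids exchanges between
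different strips. We now show that, away from the central strip, this is the
only restriction.

\begin{result}
Let $N=1$ and $m\ge1$. Vary the real parameters $E_n$ and $g_n\neq0$, keeping
the $b_m$ levels of strip $m$ inside it and in their order. Every permutation of
the $b_m+1$ poles of that strip is produced by a closed path along which these
poles remain simple.
\end{result}

Begin with a single level $E_0$, and put $h=\lambda^2g_0^2$. The strip holds two
zeros of
\[
f=E-E_0+hL\,.
\]
Let $E_-<E_+$ be the energies at which its walls meet the real axis. Near each
of them $L=(E-E_\pm)p(E)$, with $p(E_\pm)=2/v^2>0$. Choose disjoint discs of
radius $\epsilon$ around $E_\pm$ in which $\re p\ge p_0>0$. There
\[
f=(E-E_\pm)(1+hp)-(E_0-E_\pm)\,.
\]
By Rouch\'e's theorem, a disc holds exactly one zero whenever
$|E_0-E_\pm|<\epsilon(1+hp_0)$.

Let $E_0$ range from $E_-+\epsilon/2$ to $E_+-\epsilon/2$. Take $h_1$ so large
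that the inequality always holds for both discs. Take $h_0$ so small that
exactly one zero is always within $\epsilon/4$ of $E_0$. Now make the following
circuit.
\begin{enumerate}
\item At $E_0=E_-+\epsilon/2$, raise $h$ from $h_0$ to $h_1$. The confinement
pole stays in the left disc.
\item Move $E_0$ to $E_+-\epsilon/2$. That pole still stays in the left disc,
and the right disc holds another zero.
\item Lower $h$ to $h_0$. The zero in the right disc stays there and ends next
to the level. As it cannot cross a wall, it is the second pole of our strip.
\item Move $E_0$ back. This second pole follows the level.
\end{enumerate}
At each stage one of the two poles is alone in a disc, so both are simple. The
circuit has interchanged them.

With more levels, perform this circuit for any one level of the strip, with
all other levels decoupled. Shift its neighbors as needed to keep the order.
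The decoupled levels give simple real zeros of $D\prod(E-E_n)$, distinct from
the two complex ones. The path is compact, so all these zeros remain simple
when the other couplings are made nonzero but small. By Result~1 there are no
others. All such circuits can be joined to one base point at weak coupling,
where the labels are unambiguous. We thus obtain the transposition of the
continuum pole with each confinement pole. These generate all permutations,
which proves Result~5.

For one level and massless mesons, the double pole can be found explicitly,
also in the central strip. Here $L=(e^{iaE}-1)/(2ia)$. The condition $f'=0$
gives $aE=(2m+1)\pi-i\tau$ with $e^\tau=2/h$. Then $f=0$ requires
\begin{equation}
aE_0=(2m+1)\pi\,,\qquad \tau=1+e^{-\tau}\approx1.278\,,\qquad
h=2e^{-\tau}\approx0.557\,.
\end{equation}
At this point $f''\ne0$, $\partial f/\partial E_0=-1$, and
$\partial f/\partial h=L$ is not real. By the implicit-function theorem, the
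double pole persists for small masses at nearby real values of $E_0$ and $h$.

For $m=0$ the collision occurs at $E_0=\pi/a$, which is exactly $E_*$. So the
condition in Result~2 is optimal in the massless limit. For $DK$ scattering,
with $a=1.88$~GeV$^{-1}$ \cite{Ds}, one has $E_*\approx3.0$~GeV. This lies above
the bare $c\bar s$ ground state, so Result~2 gives no protection there, in line
with the exchange reported in Ref.~\cite{BR}.

\section{Conclusions}

The infinite family of scalar nonets proposed in Ref.~\cite{BR} can be counted.
With a common threshold, each momentum interval $\pi/a$ contributes exactly one
nonet beyond the quark-antiquark states, at any coupling. With physical masses
the same pattern holds at high energy, and the extra poles are given by
Eq.~(\ref{Qm}).

The number of continuum poles is an invariant, but their identity in general is
not, because poles within a strip can be permuted. The lowest poles are an
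exception when the bare ground state lies above $E_*$. This condition is met in
the one-channel description of each light scalar meson.

These are statements about the RSE amplitude (\ref{D}), with a sharp decay
radius and finitely many $S$-wave channels. They do not classify the individual
low-lying poles when several unequal thresholds are coupled, as in the
$K\pi+K\eta+K\eta'$ system of Ref.~\cite{BR}. That case remains open.

\end{document}
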